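\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dt}{{\rm D}_t}
\newcommand{\Db}{\bar{\rm D}_t}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\sI}{\mathsf I}

\begin{document}

\title{\bf Stability of planar viscous contact waves of arbitrary strength for the compressible Navier--Stokes equations in $\R^3$}
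\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} A viscous contact wave is the nonlinear diffusion wave that joins two states of a gas with equal pressures and velocities. We prove that planar viscous contact waves of arbitrary strength are asymptotically stable in the whole space $\R^3$ under small localized perturbations, provided the wave is wide enough at the initial time. The convergence is uniform, at a rate arbitrarily close to $t^{-3/4}$. No zero-mass condition is imposed, and the adiabatic exponent and the transport coefficients are unrestricted. The earlier whole-space results known to us concern weak waves. The proof introduces a correction function for the bending of the layer, bounds the lowest-order norm by Duhamel's principle, and recovers the other norms by time-weighted energy estimates.

\bigbreak\noindent{\bf Key Words:} compressible Navier--Stokes equations, planar contact wave, nonlinear diffusion waves, large amplitude, time-weighted energy estimates.

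\bigbreak\noindent{\bf AMS Subject Classification:} 35Q30, 76N10, 35B35, 35B40.

\section{Introduction and main results}

When two portions of gas at rest, with the same pressure and different temperatures, meet along a plane, heat conduction spreads the jump into a layer of width $\sqrt t$. We ask whether this layer survives three-dimensional disturbances when the temperature ratio is large. The gas obeys
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\[1mm]
\rho(u_t+u\cdot\nabla u)+\nabla p=Lu:=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\\[1mm]
c_v\rho(\theta_t+u\cdot\nabla\theta)+p\dv u=\kappa\Delta\theta+\Sigma(u),
\end{array}\right.\qquad x=(x_1,x')\in\R\times\R^2.
\end{equation}
Here $\rho$, $u$, $\theta$ and $p=\rho\theta$ are the density, velocity, temperature and pressure, and $\Sigma(u)=\frac\mu2|\nabla u+\nabla u^T|^2+\lambda(\dv u)^2$. The constants satisfy $\mu,\kappa,c_v>0$ and $2\mu+3\lambda\ge0$. We put
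\[
c_p=c_v+1,\qquad \gamma=c_p/c_v,\qquad a=\kappa/c_p,\qquad \nu=2\mu+\lambda .
\]
After a change of units and of frame, the two states are $(\rho,u,\theta)=(1/\theta_\pm,0,\theta_\pm)$ with $\theta_+\ne\theta_-$.

For planar flows with velocity $ue_1$, in the mass coordinate $y$ and with $v=1/\rho$, system \eqref{NS} reads
\begin{equation}\label{Lag}
v_t=u_y,\qquad u_t+p_y=\nu\Big(\frac{u_y}v\Big)_y,\qquad
\Big(c_v\theta+\frac{u^2}2\Big)_t+(pu)_y=\Big(\frac{\kappa\theta_y+\nu uu_y}v\Big)_y .
\end{equation}
Setting $p=1$ in the first and third equations leads to a nonlinear diffusion equation. Let $\Theta=\Theta(\xi)$, $\xi=y/\sqrt t$, be its self-similar solution:
\begin{equation}\label{Th}
\Theta_t=a(\ln\Theta)_{yy},\qquad \Theta(\pm\infty)=\theta_\pm,\qquad U:=a(\ln\Theta)_y .
\end{equation}
The function $x^c=y\Theta+2tU$ satisfies $x^c_y=\Theta$ and $x^c_t=U$. The \emph{viscous contact wave} is defined by
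\begin{equation}\label{wave}
(\rho^c,u^c,\theta^c)(x^c(y,t),t)=\Big(\frac1\Theta,\ Ue_1,\ \Theta-\frac{U^2}{2c_v}\Big)(y,t).
\end{equation}

Let us review what is known. In one dimension, Liu and Xin \cite{LX} treated systems with artificial viscosity. For \eqref{Lag}, Huang, Matsumura and Xin \cite{HMX} and Huang, Xin and Yang \cite{HXY} proved stability with the uniform rate $t^{-1/4}$, with and without a zero-mass condition respectively. Huang, Li and Matsumura \cite{HLM} added rarefaction waves, and Huang and Wang \cite{HW} allowed large perturbations. Liu, Wang and Xu \cite{LWX} obtained the rate $t^{-1/2}$, and $t^{-3/4}\ln^{1/2}t$ for zero mass. Li and Liu \cite{LL1} reached $t^{-1/2}$ for large perturbations. These results on \eqref{Lag} require $|\theta_+-\theta_-|$ to be small.

The problem in the whole space $\R^3$ was studied only recently, by Huang, Li, Wu and Xu \cite{HLWX} and by Li and Liu \cite{LL2}. The latter prove algebraic decay towards an exact planar solution, when the strength of the wave is below a threshold. As far as we know, the stability of strong waves in $\R^3$ has remained open. It involves a mechanism that is absent in one dimension: a disturbance with transverse wavelength of order $\sqrt t$ bends the layer, the bent layer creates vorticity, and the vorticity bends it further. For a strong wave this loop contains no small parameter.

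Our strategy comes from the work of Zhang and Zhu \cite{ZZ} on diffusion waves of the $M_1$ model. After subtracting a correction function in the manner of Hsiao and Liu \cite{HL}, they use the Green function for the lowest-order norm only, and then obtain all other rates from time-weighted energy estimates; see also Nishikawa \cite{Ni}. We carry this scheme over to \eqref{NS}.

We prescribe data at a time $t_0$, at which the wave has width $\sqrt{t_0}$. Since \eqref{wave} is only an approximate solution, its error is not square integrable on $\R^3$. We therefore let $(\bar\rho,\bar ue_1,\bar\theta)(x_1,t)$ be the exact planar solution that equals \eqref{wave} at $t=t_0$, put $\bar p=\bar\rho\bar\theta$ and $\bar v=1/\bar\rho$, and define
\begin{equation}\label{Z}
Z=(\sigma,\psi,\zeta)=\Big(\ln\frac\rho{\bar\rho},\ u-\bar ue_1,\ \ln\frac\theta{\bar\theta}\Big),\qquad
\pi=\sigma+\zeta=\ln\frac p{\bar p},\qquad Z_0=Z(t_0).
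\end{equation}

\noindent{\bf Notations.} We write $\|\cdot\|$, $\|\cdot\|_s$ and $\|\cdot\|_\infty$ for the norms of $L^2$, $H^s$ and $L^\infty$, and
\[
\|f\|_*=\int_{\R^2}\|f(\cdot,x')\|_{L^2(\R)}\,dx',\qquad r=t+y^2,\qquad \ell=\ln t .
\]
A subscript $x$ means $\partial_{x_1}$. Positive constants $c,C$ may depend on $\theta_\pm$ and on the coefficients in \eqref{NS}. They do not depend on $t_0$ unless we say so. The relation $A\simeq B$ means $cA\le B\le CA$.

\begin{theorem}\label{T}
Let $\theta_+\neq\theta_-$ be any positive numbers and let $0<\delta\le\frac1{100}$. There is $T_*$ such that the following holds for every $t_0\ge T_*$. The planar solution exists for all $t\ge t_0$, and
\begin{equation}\label{R1}
\|(\bar\rho-\rho^c,\ \bar ue_1-u^c,\ \bar\theta-\theta^c)(t)\|_\infty\le Ct^{-\frac34}\ln^{\frac12}t .
\end{equation}
Moreover there are $\varepsilon_0,C>0$, depending also on $t_0$ and $\delta$, such that if $\varepsilon:=\|Z_0\|_3+\|Z_0\|_*\le\varepsilon_0$, then \eqref{NS} has a unique global solution with $Z\in C([t_0,\infty);H^3(\R^3))$ and $(\psi,\zeta)\in L^2_{\rm loc}([t_0,\infty);H^4(\R^3))$. It satisfies
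\begin{gather}
\|(\pi,\psi)(t)\|+\|\nabla Z(t)\|_2+t^{-\frac12}\|Z(t)\|\le C\varepsilon t^{-\frac12+\delta},\label{R2}\\
\|Z(t)\|_\infty\le C\varepsilon t^{-\frac34+5\delta}.\label{R3}
\end{gather}
In particular, $\|(\rho-\rho^c,u-u^c,\theta-\theta^c)(t)\|_\infty\le Ct^{-\frac34+5\delta}$.
\end{theorem}

\begin{remark}
The ratio $\theta_+/\theta_-$, the exponent $\gamma>1$ and the Prandtl number are arbitrary. The perturbation may carry nonzero mass, momentum and energy. The norm $\|Z_0\|_*$ is controlled by the $W^{1,1}$ norm.
\end{remark}

\begin{remark}
The error with which \eqref{wave} solves \eqref{NS} is small when the wave is weak or when $t$ is large. The hypothesis $t_0\ge T_*$ uses the second alternative. We do not treat narrow strong waves, large perturbations, or two space dimensions, and we do not claim that the rates are optimal.
\end{remark}

The proof has three ingredients.

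The first is a correction function $w$ for the bending of the layer. In the $L^2$ energy identity, the advection of $\Theta$ by $\psi_1$ produces a term of size $t^{-1/2}|\psi_1||\zeta|$, which cannot be absorbed. We move it, together with the terms that are large because the wave is strong, into a scalar parabolic equation for $w$. The translation mode of the wave is a positive solution of the homogeneous equation, so the relative entropy identity of \cite{MMP} applies at any strength. The velocity is corrected by $a\nabla(\Theta w)$, as suggested by the effective velocity of low Mach number analysis \cite{Al}.

The second concerns the loop described above. Fix a transverse frequency $k$. A monotone multiplier, in the spirit of \cite{Go,HLM}, shows that the pressure and the normal velocity leave the layer, up to a loss at the rate $C|k|t^{-1/2}$. The constant is large, but viscosity acts at the rate $c|k|^2$, and $C|k|\sqrt t-c|k|^2t$ is bounded above. So the loop amplifies each frequency only by a bounded factor.

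The third concerns the sound emitted by the planar solution itself. Its pressure gradient decays too slowly in $L^\infty$ to be neglected against $w$. We show that it is smaller inside the layer, where $w$ is concentrated. This auxiliary step adapts the anti-derivative method of \cite{HMX,LWX}, and \eqref{R1} is the rate found in \cite{LWX} for weak waves.

Section 2 collects the properties of $\Theta$ and a linear estimate. Theorem \ref{T} is proved in Section 3.

\section{Preliminaries}

By \cite{DP}, for all $\theta_\pm>0$ problem \eqref{Th} has a unique smooth monotone self-similar solution.

\begin{lemma}\label{Lprof}
The function $\omega(\xi)=|\Theta'|/\Theta^2$ satisfies
\begin{equation}\label{om}
0<\omega\le Ce^{-c\xi^2},\qquad |\Theta^{(n)}|\le C_n(1+|\xi|)^{n-1}\omega\quad(n\ge1),
\end{equation}
and $w_*=t^{-1/2}\omega(y/\sqrt t)$ solves
\begin{equation}\label{wstar}
\partial_tw_*=a\big(\Theta^{-2}(\Theta w_*)_y\big)_y .
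\end{equation}
For a large fixed $\Lambda$, the function $B=\exp(\Lambda\arctan\xi)$ satisfies
\begin{equation}\label{B}
B\simeq1,\qquad B_y\simeq(B/\Theta)_y\simeq\sqrt t/r,\qquad |B_t|\le C(tr)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $j=(\ln\Theta)'$ solves $2aj'=-\xi\Theta j$, so $j=j(0)\exp(-\frac1{2a}\int_0^\xi s\Theta(s)\,ds)$ with $j(0)\neq0$. This gives \eqref{om}. Differentiating $(1/\Theta)_t=-a\Theta^{-2}(\ln\Theta)_{yy}$ in $y$ gives \eqref{wstar}. Finally $B_y=\Lambda B\sqrt t/r$ and $|\Theta_y|\le C\sqrt t/r$, which yields \eqref{B}.
\end{proof}

Next consider the following linear system on the line, for $X=(\Phi,\Psi,\Xi)$ and $\Pi=\Xi-\Phi$:
\begin{equation}\label{model}
\Phi_t-\Psi_y=f_1,\qquad \Theta\Psi_t+\Pi_y-\nu\Psi_{yy}=f_2,\qquad c_v\Xi_t+\Psi_y-\kappa(\Xi_y/\Theta)_y=f_3 .
\end{equation}

\begin{lemma}\label{Lmodel}
Let $m\ge1$ and $f=f^a+\partial_yf^b+(0,f^c,0)$ with $f^b_1=0$. Put
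\[
\sD=\|\Phi_y\|_{m-1}^2+\|(\Psi,\Xi)_y\|_m^2,\qquad \sI=\sqrt t\int\frac{\Psi^2+\Pi^2}r\,dy .
\]
For large $t$ there is a functional $\sE\simeq\|X\|_m^2$ such that
\[
\sE'+c(\sD+\sI)\le C\Big(t^{-\frac32}\sE+\|f^a\|_m\sE^{\frac12}+\|(f^b,f^c)\|_m^2+t^{-\frac12}\int r|f^c|^2dy\Big).
\]
\end{lemma}

\begin{proof}
Let first $f=0$. Multiplying \eqref{model} by $X$ and using $|\Theta_t|\le C/r$ gives
\[
\frac12\frac d{dt}\int(\Phi^2+\Theta\Psi^2+c_v\Xi^2)+\int\Big(\nu\Psi_y^2+\frac\kappa\Theta\Xi_y^2\Big)=\frac12\int\Theta_t\Psi^2\le Ct^{-\frac12}\sI .
\]
The same computation applies to $\partial_y^jX$ for $1\le j\le m$, after dividing the second equation by $\Theta$. The commutators contain a derivative of $\Theta$ and derivatives of $X$, and they contribute at most $Ct^{-1/2}\sD$. Since $\Theta\Psi_t=\Phi_y-\Xi_y+\nu\Psi_{yy}$, the compensating function of \cite{Ka} satisfies
\[
-\frac d{dt}\sum_{j<m}\int\partial_y^j\Psi\,\partial_y^{j+1}\Phi+c\|\Phi_y\|_{m-1}^2\le C\|(\Psi,\Xi)_y\|_m^2 .
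\]
Since $\Pi_t+\gamma\Psi_y=\frac\kappa{c_v}(\Xi_y/\Theta)_y$, integration by parts gives
\[
-\frac d{dt}\int B\Psi\Pi+\frac12\int\big((B/\Theta)_y\Pi^2+\gamma B_y\Psi^2\big)\le\int|B_t\Psi\Pi|+C\sD+Ct^{-\frac14}(\sI\sD)^{\frac12}.
\]
By \eqref{B} the second integral on the left is at least $c\sI$, and $|B_t|\le\eta\sqrt t/r+C_\eta t^{-3/2}$ for every $\eta>0$. We add the last two inequalities, with small weights $\eta$ and $\eta^2$, to the energy inequalities. This defines $\sE$.

For general $f$, the part $f^a$ contributes at most $C\|f^a\|_m\sE^{1/2}$. After one integration by parts, $f^b$ contributes at most $C\|f^b\|_m(\sD+\sI)^{1/2}$. The part $f^c$ is paired only with $\Psi$, with $\Pi$ and with derivatives of $X$. It contributes at most $C\sI^{1/2}(t^{-1/2}\int r|f^c|^2)^{1/2}+C\|f^c\|_m\sD^{1/2}$. Young's inequality completes the proof.
\end{proof}

We shall use $\|f\|_\infty^2\le2\|f\|\|f'\|$ on $\R$, and the following standard inequalities on $\R^3$:
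\begin{equation}\label{Sob}
\begin{gathered}
\|f\|_{L^6}\le C\|\nabla f\|,\qquad \|f\|_\infty^2+\|\nabla f\|_{L^3}^2\le C\|\nabla f\|\|\nabla^2f\|,\\
\|f\|_\infty^2\le C\|f\|\|\nabla^3f\|,\qquad \|fh\|_*\le C\|f\|^{\frac12}\|f_x\|^{\frac12}\|h\| .
\end{gathered}
\end{equation}

\section{Proof of Theorem \ref{T}}

Local existence, uniqueness and continuation, for \eqref{Lag} and for $H^3$ perturbations of a smooth planar flow, follow from the usual iteration \cite{Ka,MN}. We therefore prove a priori estimates. Throughout, $t\ge t_0$ and $t_0$ is large.

\subsection{Proof of \eqref{R1}}

Here the planar solution is a function of $(y,t)$. Put
\[
\bar z=(\bar v-\Theta,\ \bar u-U,\ \bar\theta-\Theta),\qquad \Phi=\int_{t_0}^t(\bar u-U)\,ds,
\]
\begin{equation}\label{bg}
b(t)=t^{-\frac98}+t^{\frac14}\|\bar z_{yy}\|_1,\qquad g(t)^2=t^{\frac72}\int\frac{\bar p_y^{\,2}}r\,dy .
\end{equation}

\begin{proposition}\label{Pplanar}
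The planar solution is global, and
\begin{gather}
\|\bar z\|_\infty+t^{-\frac12}\|\Phi\|_\infty\le Ct^{-\frac34}\ell^{\frac12},\qquad \|\bar z_y\|_5\le Ct^{-1}\ell^{\frac12},\label{P1}\\
\int_{t_0}^\infty b\,dt\le C,\qquad \int_{t_0}^tg(s)^2\,\frac{ds}s\le C\ln t.\label{P2}
\end{gather}
\end{proposition}

\begin{proof}
Let $z=(\bar v-\Theta,\ \bar u-U,\ \bar\theta+\bar u^2/(2c_v)-\Theta)$, so that $z(t_0)=0$. Define $X=(\Phi,\Psi,\Xi)$ by $X(t_0)=0$ and
\[
\Psi_t=1-\bar p+\nu\frac{\bar u_y}{\bar v}-a\frac{\Theta_t}\Theta,\qquad
c_v\Xi_t=U-\bar p\bar u+\frac{\kappa\bar\theta_y+\nu\bar u\bar u_y}{\bar v}-\kappa\frac{\Theta_y}\Theta .
\]
Then $X_y=z$ by \eqref{Lag} and \eqref{Th}. We have $\bar p-1=(\Pi_y-\bar u^2/(2c_v))/\bar v$. Expanding in $z$ shows that $X$ solves \eqref{model} with $f_1=0$ and
\[
f_2=f_2^0+c_v^{-1}U\Psi_y+n_2,\qquad f_3=f_3^0+(\kappa-a)\Theta^{-2}\Theta_y\Pi_y+n_3 .
\]
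Here $f_2^0=t^{-1}h_2(\xi)$ and $f_3^0=t^{-3/2}h_3(\xi)$ with Schwartz functions $h_i$. Each $n_i$ is a finite sum of smooth functions of $(\Theta,\Theta_y,z)$ multiplied by one of
\[
z_jz_l,\quad z_jz_{2y},\quad z_jz_{3y},\quad \Theta_yz_{2y},\quad \Theta_y^2z_j,\quad \Theta_{yy}z_j .
\]
Assume that, on some time interval starting at $t_0$,
\begin{equation}\label{boot}
\|z\|\le t^{-\frac9{20}},\qquad \|z_y\|_5\le t^{-\frac{19}{20}} .
\end{equation}
Then $\|z\|_\infty\le Ct^{-7/10}$. With $\tilde f_i=f_i-f_i^0$, the product rule gives
\begin{equation}\label{src}
\|n_i\|_1\le Ct^{-\frac{23}{20}},\qquad
t^{-\frac12}\|\tilde f_i\|+\|\partial_y\tilde f_i\|_5\le Ct^{-\frac12}\big(\|z_y\|_5+\|(z_2,z_3)_{yy}\|_5\big)+Ct^{-1}\|z\| .
\end{equation}

\emph{Step 1.} We apply Lemma \ref{Lmodel} to $X$ with $m=1$ and $f^c=f_2^0$. The two linear terms have the form $\beta V_y$ with $V\in\{\Psi,\Pi\}$, $\beta^2\le C/r$ and $\beta_y^2+t\beta_{yy}^2\le C/(tr)$. We put $\beta V$ into $f^b$, and $-\beta_yV$, $f_3^0$ and $n_i$ into $f^a$. Then
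\[
\|f^b\|_1^2\le Ct^{-\frac12}(\sD+\sI),\qquad \|f^a\|_1\le Ct^{-\frac34}(\sD+\sI)^{\frac12}+Ct^{-\frac{23}{20}},
\]
and the terms containing $f^c$ are $O(1/t)$. Hence $\sE'+c\|z\|^2\le Ct^{-23/20}\sE+C/t$, so that
\begin{equation}\label{lev0}
\|X(t)\|^2+\int_{t_0}^t\|z\|^2ds\le C\ell .
\end{equation}

\emph{Step 2.} The vector $X^1=(\Phi^1,\Psi^1,\Xi^1)=\big((z_1/\Theta)_y,\ z_{2y}/\Theta,\ (z_3/\Theta)_y\big)$ also solves \eqref{model}, with right-hand sides
\[
\big(z_1(1/\Theta)_t\big)_y,\qquad (f_2/\Theta)_{yy}-\Theta_t\Psi^1,\qquad (f_{3y}/\Theta)_y+c_v\big(z_3(1/\Theta)_t\big)_y .
\]
We apply Lemma \ref{Lmodel} with $m=5$, $f^c=(f_2^0/\Theta)_{yy}$ and $f^b=(0,(\tilde f_2/\Theta)_y,\tilde f_{3y}/\Theta)$, and mark the functionals by the index $1$. The remaining terms satisfy $\|f^a\|_5\le C(t^{-1}\|z_y\|_5+t^{-3/2}\|z\|+t^{-9/4})$. Also
\begin{equation}\label{equiv}
\|z_y\|_5^2\le C(\sE_1+t^{-1}\|z\|^2),\qquad
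\|z_{1yy}\|_4^2+\|(z_2,z_3)_{yy}\|_5^2\le C(\sD_1+t^{-1}\sE_1+t^{-2}\|z\|^2).
\end{equation}
Using \eqref{src} we obtain
\[
\sE_1'+c(\sD_1+\sI_1)\le C(t^{-1}\sE_1+t^{-2}\|z\|^2+t^{-3}).
\]
Integration by parts gives $\|X^1\|^2\le C\|z\|\sD_1^{1/2}$. Therefore $t\sE_1\le\eta t^2\sD_1+C_\eta\|z\|^2$ for any $\eta>0$ and large $t$. Multiplying by $t^2$ and using \eqref{lev0}, we find
\begin{equation}\label{lev1}
t^2\sE_1(t)+\int_{t_0}^t\big(s^2\sD_1+s^2\sI_1+s\sE_1\big)ds\le C\ell .
\end{equation}

\emph{Step 3.} Another integration by parts gives $\|z\|^2\le C\|X\|\|X^1\|\le C\ell/t$, and then $\|z_y\|_5^2\le C\ell/t^2$. This improves \eqref{boot} when $t_0$ is large, so the solution is global. Since $\bar z=z-(0,0,\bar u^2/(2c_v))$, we get \eqref{P1}. By \eqref{equiv} and \eqref{lev1}, $\int_{t_0}^ts^2\|\bar z_{yy}\|_1^2ds\le C\ell$. Hence $\int_t^{2t}s^{1/4}\|\bar z_{yy}\|_1ds\le Ct^{-1/4}\ell^{1/2}$, and $b$ is integrable. Finally, the formula for $\bar p$ gives $\|\bar p_y-\Pi^1\|\le Ct^{-5/4}$, where $\Pi^1=(\Pi_y/\Theta)_y$. Thus $g^2/t\le2t^2\sI_1+C/t$, and \eqref{P2} follows.
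\end{proof}

The Eulerian position of the particle $y$ is $x_1=x^c(y,t)+\Phi(y,t)$, and the $x_1$-derivative of \eqref{wave} is $O(t^{-1/2})$. So \eqref{P1} implies \eqref{R1}.

\subsection{Proof of \eqref{R2}}

From now on $y=y(x_1,t)$ is the mass coordinate of the planar flow, and $\Theta,U,\omega,B,r,\bar z$ are regarded as functions of $(x_1,t)$. Thus $\partial_{x_1}=\bar\rho\partial_y$, and $\Db=\partial_t+\bar u\partial_{x_1}$ is the time derivative at fixed $y$. With $\bar V=(\bar\rho,\bar u,\bar\theta)$, Proposition \ref{Pplanar} gives
\begin{equation}\label{coef}
\begin{gathered}
|\bar u|+|\bar V_x|\le Ct^{-\frac12},\qquad |\bar u_x|+|\bar p_x|+\sum_{j=2}^5|\partial_{x_1}^j\bar V|\le C\ell t^{-1},\\
|\bar z|+|\bar p-1|+b+g/t\le Ct^{-\frac7{10}},\\
|\bar z_x|+|\bar z_{xx}|+t^{\frac14}\|\bar z_{xx}\|_{L^2(\R)}+|\bar p_x|+|\Db\bar p|\le Cb .
\end{gathered}
\end{equation}
For the last term we used $c_v\Db\bar p=\kappa\bar\theta_{xx}-c_p\bar p\bar u_x+\nu\bar u_x^2$, in which the leading parts cancel by \eqref{Th}.

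With $\Dt=\partial_t+u\cdot\nabla$, the perturbation solves
\begin{equation}\label{pert}
\Dt\sigma+\dv\psi=r_1,\qquad \Dt\psi+\theta\nabla\pi-\rho^{-1}L\psi=r_2,\qquad c_v\Dt\zeta+\dv\psi-\kappa\rho^{-1}\Delta\zeta=r_3,
\end{equation}
where $r_1=\psi_1(\ln\bar v)_x$ and
\begin{align*}
r_2&=\big[-\psi_1\bar u_x-(\theta-\bar\theta)(\ln\bar p)_x+\nu(\rho^{-1}-\bar v)\bar u_{xx}\big]e_1,\\
r_3&=-c_v\psi_1(\ln\bar\theta)_x+\frac\kappa\rho\big(|\nabla\zeta|^2+2\zeta_x(\ln\bar\theta)_x\big)+\kappa(\rho^{-1}-\bar v)\frac{\bar\theta_{xx}}{\bar\theta}+\frac{\Sigma(u)}p-\frac{\nu\bar u_x^2}{\bar p}.
\end{align*}
Separating the linear part, we can also write
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\Db\sigma+\dv\psi-\psi_1(\ln\bar v)_x=N_1,\\[1mm]
\bar\rho\Db\psi+\bar p\nabla\pi-L\psi+(\bar\rho\bar u_x\psi_1+\bar p_x\zeta+\nu\bar u_{xx}\sigma)e_1=N_2,\\[1mm]
c_v\Db\zeta+\dv\psi+c_v\psi_1(\ln\bar\theta)_x-\kappa\bar p^{-1}\big(\Delta(\bar\theta\zeta)-\bar\theta_{xx}\pi\big)-\Sigma_1=N_3 .
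\end{array}\right.
\end{equation}
Here $\Sigma_1$ is the linear part of $\Sigma(u)/p$, so $|\Sigma_1|\le C(|\bar u_x||\nabla\psi|+\bar u_x^2|\pi|)$. For $|Z|\le1$,
\begin{equation}\label{N}
|N|\le C\big(|\psi|+|\nabla Z|+t^{-\frac12}|Z|\big)|\nabla Z|+C|Z|\big(|\nabla\pi|+|\nabla^2Z|+\ell t^{-1}|Z|\big).
\end{equation}

We define the correction function $w$ and the corrected unknown $\tilde Z=(\tilde\sigma,\tilde\psi,\tilde\zeta)$ by
\begin{gather}
W=\Theta w,\qquad \tilde\sigma=\sigma+w,\qquad \tilde\psi=\psi-a\nabla W,\qquad \tilde\zeta=\zeta-w,\notag\\
\Db w-a(\Theta^{-2}W_y)_y-a\Theta\Delta_{x'}w=F:=-\Theta^{-2}\Theta_y\tilde\psi_1+q,\qquad w(t_0)=0,\label{w}\\
q=a(\Theta_x\tilde\zeta)_x+\tfrac12U_x\tilde\zeta .\notag
\end{gather}
Given $Z$, this is a linear uniformly parabolic problem for $w$ with bounded coefficients, so it is uniquely solvable. Note that $\pi=\tilde\sigma+\tilde\zeta$.

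The coefficients of \eqref{lin} and \eqref{w} do not depend on $x'$. We take the unitary Fourier transform in $x'$, with dual variable $k$, and keep the same letters. For fixed $k$ we have $\nabla=(\partial_{x_1},ik)$, $\Delta=\partial_{x_1}^2-|k|^2$ and $\|f\|_s=\|(1-\Delta)^{s/2}f\|$, where norms and integrals are taken in $x_1$. Put $k_*=\min\{|k|,1\}$ and
\begin{gather*}
E_w=\|\nabla w\|^2+t^{-1}\int\frac{|w|^2}\omega,\qquad E=\|\tilde Z\|^2+E_w,\qquad I=\int\frac{|\tilde\psi_1|^2+|\pi|^2}r,\\
R_w^2=\|\nabla^2w\|^2+E_w/t,\qquad R^2=\|\nabla(\tilde\psi,\tilde\zeta)\|^2+\|\nabla^2w\|^2+E/t,\qquad P=\|\nabla\pi\|_{-1},\\
D=\|\nabla(\tilde\psi,\tilde\zeta)\|^2+\|\nabla^2w\|^2+P^2 .
\end{gather*}
The corresponding quantities on $\R^3$ are $\cE=\int E\,dk$, $\cD=\int D\,dk$ and
\[
\cH=\|\nabla^2Z\|_1^2,\qquad \cX^2=\cE+\cH,\qquad \cY^2=\|\nabla(\pi,\psi)\|^2+\cH+\cX^2/t .
\]

\begin{proposition}\label{Papriori}
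Let $Z$ be a solution on $[t_0,T]$ and put
\[
\cM^2=\sup_{t_0\le t\le T}t^{1-2\delta}\cX^2+\int_{t_0}^Tt^{1-4\delta}\cY^2dt .
\]
There are $\varepsilon_1,C>0$, depending on $t_0$ and $\delta$ but not on $T$, such that $\cM\le\varepsilon_1$ implies $\cM\le C\varepsilon$.
\end{proposition}

The proof takes five lemmas. In the first four, $k$ is fixed and the constants do not depend on $k$.

\begin{lemma}\label{Lw}
We have
\begin{equation}\label{wb}
\begin{gathered}
\int|F|^2/\omega\le C(I+R^2/t),\qquad \|\nabla W\|^2\le CE_w,\qquad \|\nabla^2W\|\le CR_w,\\
|w|^2\le Ct^{\frac32}E_w/r,\qquad \|\bar p_xw\|\le Ct^{-\frac12}gR_w .
\end{gathered}
\end{equation}
There is a functional $\hat E_w\simeq E_w$ such that
\begin{equation}\label{Ew}
\hat E_w'+c\big(R_w^2+|k|^2E_w\big)\le C(I+R^2/t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{om} and \eqref{coef},
\[
|F|\le Ct^{-\frac12}(1+|\xi|)\omega\big(|\tilde\psi_1|+|\tilde\zeta_x|+t^{-\frac12}|\tilde\zeta|\big).
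\]
This gives the first bound. The next two follow from $\|w\|^2\le CtE_w$. Integrating the derivative of $(1+\xi^2)|w|^2$ gives $(1+\xi^2)|w|^2\le Ct^{1/2}E_w$, which is the fourth. The fifth then follows from \eqref{bg}.

For \eqref{Ew} we work in the variable $y$. By \eqref{wstar} and \eqref{w},
\[
\frac d{dt}\int\frac{|w|^2}{w_*}dy+2a\int\Big(\frac{w_*}\Theta\Big|\Big(\frac w{w_*}\Big)_y\Big|^2+|k|^2\Theta\frac{|w|^2}{w_*}\Big)dy\le2\int\frac{|F||w|}{w_*}dy .
\]
This is justified by approximation, since $w(t_0)=0$ and $F/\sqrt\omega\in L^2$. Hence $Q=t^{-3/2}\int|w|^2/w_*\,dy=t^{-1}\int|w|^2/\omega\,dy$ satisfies
\[
Q'+(t^{-1}+c|k|^2)Q\le C\int|F|^2/\omega .
\]
Next, \eqref{w} has the form $\Db w-a\Theta^{-1}w_{yy}+a|k|^2\Theta w=F+O(t^{-1/2}|w_y|+t^{-1}|w|)$. Testing it with $|k|^2w-w_{yy}$ gives
\[
\frac d{dt}\int(|w_y|^2+|k|^2|w|^2)dy+c\|\nabla^2w\|^2\le C\big(t^{-1}\|\nabla w\|^2+Q/t+\|F\|^2\big).
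\]
Since $t^{-1}\|\nabla w\|^2\le\eta\|\nabla^2w\|^2+C_\eta Q/t$, adding a large multiple of the inequality for $Q$ proves \eqref{Ew}.
\end{proof}

We write $\nn$ for any function with $\|\nn\|\le C(t^{-7/10}R+bE^{1/2})$. By \eqref{coef}, also $\|\nn\|\le Ct^{-1/5}R$. Let $S^2=R_w^2+I+R^2/t$, and note that $S\le CR$.

\begin{lemma}\label{Lsys}
The corrected unknown satisfies
\begin{equation}\label{til}
\left\{\begin{array}{l}
\Db\tilde\sigma+\dv\tilde\psi=q+\nn+N_1,\\[1mm]
\bar\rho\Db\tilde\psi+\bar p\nabla\pi-L\tilde\psi=\nabla\chi+fe_1+\nn+N_2,\\[1mm]
c_v\Db\tilde\zeta+\dv\tilde\psi-\kappa\bar p^{-1}\dv(\bar\theta\nabla\tilde\zeta)=q-\frac{c_p}2U_x\tilde\zeta-\kappa\Theta_{xx}\pi+\nn+N_3,
\end{array}\right.
\end{equation}
where $\|\chi\|\le CS$ and $\|f\|\le Ct^{-1/2}(S+gR_w)$.
\end{lemma}

\begin{proof}
If $\bar\rho$ were equal to $1/\Theta$, we would have $W_{xx}-W_x(\ln\Theta)_x=(\Theta^{-2}W_y)_y$ and $(\ln\Theta)_x=\Theta^{-2}\Theta_y$. Since $\psi_1=\tilde\psi_1+aW_x$, equation \eqref{w} therefore gives
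\begin{equation}\label{wE}
\Db w-a\Delta W+\psi_1(\ln\Theta)_x=q+\nn .
\end{equation}
Indeed, the error is bounded by $C|\bar z|(|W_{yy}|+t^{-1/2}|W_y|+t^{-1/2}|\tilde\psi_1|)+C|\bar z_y||W_y|$. In the terms containing $\psi_1$ we may replace $\bar v$ and $\bar\theta$ by $\Theta$, at the cost of $\nn$. The first equation of \eqref{til} follows.

By \eqref{coef} and $\|w\|_\infty\le Ct^{1/4}E^{1/2}$, the functions $\bar z\Delta w$, $\bar z_xw_x$ and $\bar z_{xx}w$ are of type $\nn$. Hence $\bar p^{-1}\Delta(\bar\theta w)=\Delta W+\nn$. As $\kappa-a=c_va$, the terms in $w$ and $\psi_1$ in the third equation of \eqref{lin} add up to $c_v$ times the left side of \eqref{wE}, up to $\nn$. Moreover $\Sigma_1=\nn$, $\bar p^{-1}\bar\theta_{xx}\pi=\Theta_{xx}\pi+\nn$, and
\[
\kappa\bar p^{-1}\Delta(\bar\theta\tilde\zeta)=\kappa\bar p^{-1}\dv(\bar\theta\nabla\tilde\zeta)+c_pq-\tfrac{c_p}2U_x\tilde\zeta+\nn .
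\]
Since $c_p-c_v=1$, we obtain the third equation.

For the second we use $\Db\nabla W+\bar u_xW_xe_1=\nabla\Db W$ and $L\nabla W=\nu\nabla\Delta W$. It then holds with
\[
\chi=a\nu\Delta W-a\bar\rho\Db W,\qquad f=a\bar\rho_x\Db W-\bar\rho U_x\tilde\psi_1-\bar p_xw+\nu U_{xx}w .
\]
By \eqref{w} and \eqref{wb}, $\|\Db W\|\le CS$. The stated bounds follow from \eqref{wb}, $|U_x|\le C/r$ and $|U_{xx}|\le Ct^{-3/2}$.
\end{proof}

Let $J=(1-\Delta)^{-1}$ and $A=t^{-1/2}B$, and define
\[
\tilde E=\frac12\int\big(\bar p|\tilde\sigma|^2+c_v\bar p|\tilde\zeta|^2+\bar\rho|\tilde\psi|^2\big),\quad
K_1=\re\langle\bar\rho\tilde\psi,\nabla J\pi\rangle,\quad K_2=-\re\langle A\bar\rho\tilde\psi_1,J\pi\rangle .
\]
Then $\tilde E\simeq\|\tilde Z\|^2$, $|K_1|\le CE$ and $|K_2|\le Ct^{-1/2}E$.

\begin{lemma}\label{Lthree}
For every $\eta\in(0,1)$ and all $t\ge T(\eta)$,
\begin{align}
\tilde E'+c\|\nabla(\tilde\psi,\tilde\zeta)\|^2&\le\eta(R^2+g^2E/t)+C_\eta(R_w^2+I)+CbE+C\|N\|E^{\frac12},\label{E1}\\
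K_1'+\tfrac12P^2&\le CR^2+C\|N\|E^{\frac12},\label{E2}\\
K_2'+cI&\le Ct^{-\frac15}(R^2+P^2)+Ck_*t^{-\frac12}E+C\|N\|E^{\frac12}.\label{E3}
\end{align}
\end{lemma}

\begin{proof}
Test \eqref{til} with $(\bar p\tilde\sigma,\tilde\psi,\bar p\tilde\zeta)$. The first-order terms cancel up to $\int|\bar p_x\pi\tilde\psi_1|\le CbE$. The weight $\bar p$ produces $\frac12(\Db\bar p+\bar p\bar u_x)(|\tilde\sigma|^2+c_v|\tilde\zeta|^2)$, and $\Db\bar p+\bar p\bar u_x=\bar pU_x+O(b)$. Together with the term $-\frac{c_p}2U_x\tilde\zeta$ in \eqref{til}, the leading part leaves
\[
\tfrac12\bar pU_x\big(|\tilde\sigma|^2-|\tilde\zeta|^2\big)=O\big(|\pi||\tilde Z|/r\big).
\]
The two occurrences of $q$ combine into the pairing of $\bar pq$ with $\pi$. Thus each of these terms contains the factor $\pi$, which is the purpose of the choice of $q$. Since $|q|\le Cr^{-1/2}(|\tilde\zeta_x|+t^{-1/2}|\tilde\zeta|)$ and $|\Theta_{xx}|\le C/r$, they contribute at most $CI^{1/2}R$, and so does $\kappa\Theta_{xx}\pi$. The terms $\chi$, $f$ and $\nn$ contribute at most
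\[
C\big(SR+R_w\,g\,(E/t)^{\frac12}+t^{-\frac15}R^2+bE\big).
\]
Young's inequality gives \eqref{E1}.

For the other two estimates a cruder form of \eqref{til} suffices. We put the transport terms and $(\bar p-1)\nabla\pi$ in divergence form and use \eqref{coef}. This gives
\begin{equation}\label{crude}
\begin{gathered}
\pi_t+\gamma\dv\tilde\psi=\dv G_1+h_1+N_1+N_3/c_v,\qquad (\bar\rho\tilde\psi)_t+\nabla\pi=\dv G_2+h_2+N_2,\\
\|G_i\|\le CR,\qquad \|h_i\|\le Ct^{-\frac15}R .
\end{gathered}
\end{equation}
Now $\langle\nabla\pi,\nabla J\pi\rangle=P^2$, $\|\nabla J\pi\|_1=P$ and $\|J\dv(\bar\rho\tilde\psi)\|_1\le CR$. Hence $K_1'+P^2\le C(RP+R^2+\|N\|E^{1/2})$, which is \eqref{E2}.

For $K_2$ we have $|A_t|\le Ct^{-3/2}$ and
\[
\|\nabla(AJ\pi)\|+\|\nabla(A\bar\rho\tilde\psi_1)\|\le Ct^{-\frac12}(R+P),\qquad \|\pi-J\pi\|\le P,\qquad \|\tilde\psi-J\tilde\psi\|\le R .
\]
Insert \eqref{crude} into $K_2'$. In the two principal terms replace $\pi_x$ by $(J\pi)_x$ and $J\dv\tilde\psi$ by $\dv\tilde\psi$, and integrate by parts. We obtain
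\[
K_2'+\frac12\int\big(A_x|J\pi|^2+\gamma(A\bar\rho)_x|\tilde\psi_1|^2\big)\le Ct^{-\frac15}(R^2+P^2)+Ct^{-\frac12}|k|\|\tilde\psi\|^2+C\|N\|E^{\frac12}.
\]
The middle term on the right comes from the transverse part of $\dv\tilde\psi$, and $|k|\|\tilde\psi\|^2\le k_*E+R^2$. By \eqref{B} and \eqref{coef}, $A_x\ge c/r$ and $(A\bar\rho)_x\ge c/r-Ct^{-6/5}$. Finally $\int|\pi|^2/r\le2\int|J\pi|^2/r+2P^2/t$. This proves \eqref{E3}.
\end{proof}

The next lemma takes the place of a Green function bound. Its constants may depend on $\delta$.

\begin{lemma}\label{LG}
If $t_0\ge T_*(\delta)$, there is a functional $\cF\simeq E$ such that
\begin{equation}\label{diff}
\cF'+cD\le C\Big(\frac{1+g^2}t+b\Big)E+C\|N\|E^{\frac12}.
\end{equation}
Moreover,
\begin{equation}\label{Duh}
E(t)^{\frac12}\le Ct^\delta\Big(e^{-ck_*^2(t-t_0)}\|Z_0\|+\int_{t_0}^te^{-ck_*^2(t-s)}\|N(s)\|\,ds\Big).
\end{equation}
\end{lemma}

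\begin{proof}
Let $\cF=\tilde E+\eta K_1+M_1\hat E_w+M_2K_2$, and choose the constants in the following order.
\begin{enumerate}
\item Take $\eta$ small, so that the part $C\eta\|\nabla(\tilde\psi,\tilde\zeta)\|^2$ of $C\eta R^2$ is absorbed by the left side of \eqref{E1}.
\item Take $M_1\ge1$ large, so that \eqref{Ew} absorbs all multiples of $R_w^2$.
\item Take $M_2$ large, so that \eqref{E3} absorbs all multiples of $I$.
\item Take $T_*$ large, so that $(M_1+M_2)T_*^{-1/5}\ll\eta$.
\end{enumerate}
Then $cE\le\cF\le C_\eta E$, with $c$ independent of $\eta$. Since $P^2\ge\frac12k_*^2\|\pi\|^2$, we have $D+|k|^2E_w\ge ck_*^2E$. Therefore
\[
\cF'+c_\eta(D+k_*^2\cF)\le\Big(C\eta\frac{1+g^2}t+C_\eta b+C_\eta k_*t^{-\frac12}\Big)\cF+C_\eta\|N\|\cF^{\frac12},
\]
with $C$ independent of $\eta$. Young's inequality gives \eqref{diff}. By \eqref{P2}, the integral over $[s,t]$ of the bracket minus $c_\eta k_*^2$ is at most
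\[
C\eta\ln t+C_\eta+2C_\eta k_*\sqrt{t-s}-c_\eta k_*^2(t-s)\le C\eta\ln t+C_\eta'-\tfrac12c_\eta k_*^2(t-s).
\]
We fix $\eta$ with $C\eta\le2\delta$ and apply Gronwall's inequality to $\cF^{1/2}$. As $E(t_0)=\|Z_0\|^2$, this proves \eqref{Duh}.
\end{proof}

We return to norms on $\R^3$. The definitions give
\[
\|(\pi,\psi)\|^2+t^{-1}\|Z\|^2+\|\nabla Z\|_{-1}^2\le C\cE,\qquad
\|\nabla\psi\|^2+\|\nabla\pi\|_{-1}^2+\|\nabla^2Z\|_{-2}^2\le C(\cD+\cE/t).
\]
Separating low and high frequencies, we deduce
\begin{equation}\label{XY}
\begin{gathered}
\|(\pi,\psi)\|+t^{-\frac12}\|Z\|+\|\nabla Z\|_2+\|Z\|_\infty\le C\cX,\\
t^{-\frac12}\cX\le\cY\le C\cX,\qquad \cY^2\le C(\cD+\cH+\cE/t).
\end{gathered}
\end{equation}

\begin{lemma}\label{Lhigh}
If $\cX$ is small, there is a functional $\hat\cH\simeq\cH$ such that
\begin{equation}\label{high}
\hat\cH'+c\cH\le C(\cD+\ell^2\cE/t).
\end{equation}
Moreover,
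\begin{equation}\label{Nb}
\|N\|_*\le C\ell t^{\frac34}\cY^2,\qquad \|N\|\le C\ell\cX^{\frac12}\cY^{\frac32}\le C\ell\min\{t^{\frac14}\cY^2,\ \cX\cY\}.
\end{equation}
\end{lemma}

\begin{proof}
The first part is the estimate of Matsumura and Nishida \cite{MN}, with the background terms kept. Put $\mathcal N=\cH^{1/2}+\|\nabla^4(\psi,\zeta)\|$, and apply $\partial^\alpha$ with $|\alpha|=2,3$ to \eqref{pert}. The terms in $\partial^\alpha r_i$ and in the commutators are of three kinds.
\begin{itemize}
\item Terms with at least two differentiated factors of $Z$ are $O(\cX\mathcal N)$ in $L^2$, by \eqref{Sob}.
\item Terms with a single such factor, of order at least two, carry a derivative of $\bar V$. They are $O(t^{-1/2}\mathcal N)$.
\item The remaining terms carry at least two derivatives on the background. They are $O(\ell t^{-1}\|Z\|_1)$ by \eqref{coef}.
\end{itemize}
Test with $(\partial^\alpha\sigma,\theta^{-1}\partial^\alpha\psi,\partial^\alpha\zeta)$. The first-order terms cancel, and $\|\Dt\theta\|_\infty\le C(t^{-1/2}+\mathcal N)$. Then add a small multiple of the identity for $\sum_{|\alpha|=2}\int\partial^\alpha\psi\cdot\nabla\partial^\alpha\sigma$, which supplies $\|\nabla^3\sigma\|^2$. This defines $\hat\cH$ and gives
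\[
\hat\cH'+c\mathcal N^2\le C\|\nabla^2Z\|^2+C(\cX+t^{-\frac12})\mathcal N^2+C\ell^2t^{-2}\|Z\|_1^2 .
\]
Since $\|Z\|_1^2\le Ct\cX^2$ and $\|\nabla^2Z\|^2\le\eta\cH+C_\eta\|\nabla^2Z\|_{-2}^2$, we obtain \eqref{high}.

For \eqref{Nb}, write \eqref{N} as $|N|\le C(V_1|\nabla Z|+|Z|V_2)$, where $V_1$ and $V_2$ are the two brackets. By \eqref{Sob} and \eqref{XY},
\[
\|V_1\|_{L^6}\le C\cY,\qquad \|V_2\|\le C\ell\cY,\qquad \|\nabla Z\|_{L^3}+\|Z\|_\infty\le C(\cX\cY)^{\frac12}.
\]
This bounds $\|N\|$. The last inequality in \eqref{Sob} gives $\|N\|_*\le C(\cX\cY)^{1/2}\cX+C\ell t^{1/4}\cX\cY$, and we conclude by $\cX\le t^{1/2}\cY$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Papriori}]
From here on, constants may depend on $t_0$ and $\delta$, and integrals in time are restricted to $s\ge t_0$. By \eqref{Nb},
\begin{equation}\label{Nint}
\int_{t_0}^T(\|N\|_*+\|N\|)\,ds\le C\cM^2,\qquad \int_{t/2}^t\|N\|\,ds\le C\ell t^{-\frac34+4\delta}\cM^2\le Ct^{-\frac12}\cM^2 .
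\end{equation}
At each frequency $k$, the $L^2(\R)$ norm of the transform of a function $f$ is at most $C\|f\|_*$. Also $\int_{|k|\le1}e^{-c|k|^2\tau}dk\le C(1+\tau)^{-1}$. We take the $L^2$ norm of \eqref{Duh} in $k$ and split the time integral at $t/2$. This bounds the lowest-order norm:
\begin{equation}\label{low}
\cE(t)^{\frac12}\le Ct^{-\frac12+\delta}(\varepsilon+\cM^2).
\end{equation}

The rest is an energy estimate. Let $\cG$ be the sum of $\int\cF\,dk$ and a small multiple of $\hat\cH$, so that $\cG\simeq\cX^2$. We have $\|N\|\cE^{1/2}\le C\ell t^{1/4}\cX\cY^2\le C\cM\cY^2$. So for small $\cM$, \eqref{diff}, \eqref{XY} and \eqref{high} give
\begin{equation}\label{G}
\cG'+c\cY^2\le C\Big(\frac{\ell^2+g^2}t+b\Big)\cE .
\end{equation}
The bracket is bounded, and $\cG\le C(\cY^2+\cE)$. Hence $\cG'+c\cG\le C\cE$, and \eqref{low} yields $t^{1-2\delta}\cX^2\le C(\varepsilon+\cM^2)^2$. Multiplying \eqref{G} by $t^{1-4\delta}$ and integrating, we get
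\[
\int_{t_0}^Tt^{1-4\delta}\cY^2dt\le C(\varepsilon+\cM^2)^2\Big(1+\int_{t_0}^\infty t^{-2\delta}\Big(\frac{\ell^2+g^2}t+b\Big)dt\Big).
\]
The last integral is finite, by \eqref{P2} and a dyadic decomposition. Thus $\cM\le C(\varepsilon+\cM^2)$, which proves the proposition.
\end{proof}

The quantity $\cM$ is continuous in $T$ and is $O(\varepsilon)$ at $T=t_0$. For small $\varepsilon$ the solution therefore extends to all times with $\cM\le C\varepsilon$, and \eqref{XY} gives \eqref{R2}.

\subsection{Proof of \eqref{R3}}

Write $Z=Z_<+Z_>$ according to whether $|k|\le1$ or $|k|>1$.

For $|k|>1$ we have $\|w\|\le\|\nabla w\|$, so $\|Z_>\|^2\le C\int_{|k|>1}E\,dk$. By \eqref{Duh} and $\|N\|\le C\ell\cX^2$, we get $\|Z_>\|\le C\varepsilon t^{-1+4\delta}$. Therefore
\[
\|Z_>\|_\infty\le C\|Z_>\|^{\frac12}\|\nabla^3Z\|^{\frac12}\le C\vareps t^{-\frac34+3\delta}.
\]

For $|k|\le1$ we integrate \eqref{Duh} in $k$. We use $\|N\|_*$ for $s\le t/2$, and the Cauchy--Schwarz inequality in $k$ for $s\ge t/2$. This gives
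\[
\int_{|k|\le1}E^{\frac12}dk\le Ct^\delta\Big(\varepsilon t^{-1}+\int_{t/2}^t(1+t-s)^{-\frac12}\|N\|\,ds\Big)\le C\varepsilon t^{-1+5\delta},
\]
because $\int_{t/2}^t\|N\|^2ds\le C\ell^2t^{-2+6\delta}\cM^4$ by \eqref{Nb}.

At a fixed frequency, $Z$ is the sum of a function with $L^2$ norm at most $CE^{1/2}$ and of $(-w,0,w)$, where $\|w\|_\infty\le Ct^{1/4}E^{1/2}$. Comparing $Z$ with its average over $x_1$-intervals of length $t^{-1/2}$, we find
\[
\|Z(\cdot,k)\|_\infty\le Ct^{\frac14}E^{\frac12}+Ct^{-\frac14}\|Z_x(\cdot,k)\| .
\]
Integrating over $|k|\le1$ and using \eqref{R2} gives $\|Z_<\|_\infty\le C\varepsilon t^{-3/4+5\delta}$. This proves \eqref{R3} and completes the proof of Theorem \ref{T}. \qed

\end{document}
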